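\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ra}{\rightarrow}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\Sub}{\opname{Sub}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\im}{\opname{im}}
\newcommand{\cok}{\opname{cok}}
\renewcommand{\ker}{\opname{ker}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cf}{{\mathcal F}}

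\begin{document}
\title{Recovering a ring from its stable category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two semiprime rings without simple artinian direct factors have equivalent stable module categories if and only if they are Morita equivalent. Every such stable equivalence comes from an essentially unique Morita equivalence. No chain condition is imposed on the rings and no exactness condition on the equivalence. The theorem holds for a larger class of rings, including all integral group rings, and it holds modulo injectives as well as modulo projectives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

For a ring $R$, the \emph{stable category} $R\ul{\Mod}$ is the quotient of the category $R\Mod$ of all left modules by the morphisms which factor through a projective module. With injective modules in place of projective ones we get the \emph{injectively stable category} $R\ol{\Mod}$. The module $R$ is zero in $R\ul{\Mod}$, and a basic question is how much of the ring has been lost with it.

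For finitely generated modules over Artin algebras this is the theory of stable equivalence, founded by Auslander and Reiten \cite{AR1,AR2} and developed by Mart\'{\i}nez-Villa \cite{MV} and many others (see \cite[Chapter X]{ARS}). There a hereditary algebra without semisimple factors is determined up to Morita equivalence among such algebras, whereas self-injective algebras have many stable equivalences of a different nature. Beyond Artin algebras, Pan \cite[Theorem 12.2]{Pan} has recently given conditions under which a \emph{given tensor functor} inducing a stable equivalence is a Morita equivalence. For a general ring, however, an abstract equivalence comes with no bimodule, and almost split sequences are not available. Work in that generality has concentrated on the exactness properties of a single stable category. Nicol\'as and Saor\'{\i}n \cite{NS} described its monomorphisms and epimorphisms and showed that it is seldom balanced. Martsinkovsky and Zangurashvili \cite{MZ} determined when it is abelian for a left hereditary ring.

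Our starting point is that the morphisms responsible for the lack of balance in \cite{NS} remember the projective modules. If $P$ is projective and $I\supseteq P$ is injective, then $I\ra I/P$ is a monomorphism in $R\ul{\Mod}$, and it determines $P$ as an object of $R\ol{\Mod}$. This says nothing about $P=R$ when $R$ is self-injective, but we may also use free modules of large rank. That leads to the following notion.

\begin{definition}
Let $\sigma(R)$ be the set of those $r\in R$ such that, for every set $J$, right multiplication by $r$ on the free module $R^{(J)}$ factors through an injective module. It is a two-sided ideal. We call $R$ \emph{$\Sigma$-reduced} if $\sigma(R)=0$.
\end{definition}

\begin{theorem*}
Let $R$ and $S$ be $\Sigma$-reduced rings. Every equivalence $R\ul{\Mod}\ra S\ul{\Mod}$, and every equivalence $R\ol{\Mod}\ra S\ol{\Mod}$, is induced by an essentially unique Morita equivalence. A semiprime ring is $\Sigma$-reduced if and only if it has no simple artinian direct factor.
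\end{theorem*}

Simple artinian factors are invisible in the stable category, so they have to be excluded. In particular the theorem classifies all prime rings up to stable equivalence. As far as we know, it has not appeared in the literature even for commutative domains. It says nothing about self-injective Artin algebras, for which $\sigma(R)=R$ and the conclusion is false.

In Section \ref{monos} we show that, for any ring, the stable category determines the category of submodules of projective modules, taken modulo injectives (Proposition \ref{syzygies}). Section \ref{reduced} characterizes $\Sigma$-reduced rings and identifies the semiprime ones (Theorem \ref{semiprime}). The main difficulty is to recover the morphisms which factor through injectives. In Section \ref{main section} we do this by replacing a module $Y$ by a large direct sum $Y^{(\kappa)}$, together with its action of $\End(\Z^{(\kappa)})$. We prove that every equivalence preserves objects of this form (Proposition \ref{diagonal preserved}) and deduce the main result (Theorem \ref{main}). Section \ref{examples} contains examples.

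Rings are associative with unit and modules are left modules. We work in set theory with classes and global choice. A \emph{Morita equivalence} is an equivalence $R\Mod\ra S\Mod$. Recall that an equivalence between additive categories is automatically additive. We write $\Sub(R)$ for the full subcategory of $R\Mod$ formed by the modules which embed in a projective module, and $\ol{\Sub}(R)$ for the full subcategory of $R\ol{\Mod}$ with the same objects. For standard ring theory we refer to \cite{AF}.

\section{Monomorphisms and syzygies in stable categories}\label{monos}

In this section the rings are arbitrary. For a module $X$ we consider the contravariant functors $H_X=\ul{\Hom}_R(?,X)$ and $E_X=\Ext^1_R(?,X)$ on $R\ul{\Mod}$. A short exact sequence $0\ra K\ra X\ra Z\ra 0$ gives an exact sequence of functors
\begin{equation}\label{long}
H_K\ra H_X\ra H_Z\ra E_K\ra E_X.
\end{equation}
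Any morphism of modules can be made surjective by adding a projective summand to its domain, so $R\ul{\Mod}$ has weak kernels. Hence the category $\cf(R)$ of finitely presented contravariant functors from $R\ul{\Mod}$ to abelian groups is abelian, with kernels and cokernels computed objectwise \cite{F1}. The $H_X$ are projective in $\cf(R)$, and every object of $\cf(R)$ is the cokernel of the map $H_X\ra H_Z$ in some sequence \eqref{long}. Taking $X$ injective we see that $E_K\in\cf(R)$.

The use of this category is due to Auslander and Reiten, and so are the versions for Artin algebras of the next lemma and proposition \cite{AR1,AR2}. The full faithfulness in the lemma is the theorem of Hilton and Rees \cite{HR}. We give proofs which apply to all modules over any ring.

\begin{lemma}\label{injectives}
The category $\cf(R)$ has enough injectives, and $Y\mapsto E_Y$ is an equivalence from $R\ol{\Mod}$ to its full subcategory of injective objects.
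\end{lemma}
\begin{proof}
Let $F=\cok(H_X\ra H_Z)$ be as in \eqref{long}. Then $H_K\ra H_X\ra H_Z$ begins a projective resolution of $F$. Applying $\Hom(?,E_Y)$ to it gives the exact sequence
\[\Ext^1_R(Z,Y)\ra\Ext^1_R(X,Y)\ra\Ext^1_R(K,Y).\]
So $E_Y$ is injective, and $\Hom(F,E_Y)$ is the cokernel of $\Hom_R(X,Y)\ra\Hom_R(K,Y)$. For $X$ injective this reads $\Hom(E_K,E_Y)=\ol{\Hom}_R(K,Y)$. Since $F$ embeds in $E_K$, it remains to see that idempotents split in $R\ol{\Mod}$.

We use Freyd's argument \cite{F2}. If a module map $s:Y\ra Y'$ is a section in $R\ol{\Mod}$, then some map $(s,u):Y\ra Y'\oplus I$, with $I$ injective, is a section of modules. Thus sections in $R\ol{\Mod}$ have complements. Also, products of modules are products in $R\ol{\Mod}$. For an idempotent endomorphism $e$ of $Y$ in that category, define endomorphisms $s,t$ of $Y^{\N}$ by the matrices
\[(sy)_n=(1-e)y_n+ey_{n-1},\qquad (ty)_n=(1-e)y_n+ey_{n+1},\]
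where $y_{-1}=0$. Then $ts=1$, so the idempotent $1-st$ splits. But $1-st=e\oplus 0$, and therefore $e$ splits.
\end{proof}

\begin{proposition}\label{syzygies}
For a module $Y$ the following assertions are equivalent:
\begin{enumerate}[1)]
\item $E_Y$ has projective dimension at most one in $\cf(R)$.
\item $Y$ is isomorphic in $R\ol{\Mod}$ to a module in $\Sub(R)$.
\end{enumerate}
\end{proposition}
\begin{proof}
$2)\Rightarrow 1)$ We may assume that $Y\in\Sub(R)$. An embedding $Y\ra I$ into an injective module then factors through a projective. So $I\ra I/Y$ is a monomorphism in $R\ul{\Mod}$ (cf.\ \cite[Proposition 5]{NS}), and \eqref{long} gives the projective resolution $0\ra H_I\ra H_{I/Y}\ra E_Y\ra 0$.

$1)\Rightarrow 2)$ Let $i:Y\ra I$ be an embedding into an injective module. The image of $H_I\ra H_{I/Y}$ is projective, so the image of $H_Y\ra H_I$ is a direct summand of $H_I$. Lifting the projection onto this summand to $H_Y$, we get $r:I\ra Y$ with $iri=i$ in $R\ul{\Mod}$. Thus $i(1-ri)$ factors through a map $u:Y\ra P$ with $P$ projective. As $i$ is a monomorphism, $1-ri$ vanishes on $\ker(u)$, so it factors through $Y'=\im(u)\in\Sub(R)$. Consequently $Y'\oplus I=Y\oplus C$ for some module $C$, after an identification.

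Injective modules have the exchange property \cite{W}. This means that $Y\oplus C=I\oplus Y_1\oplus C_1$ for some decompositions $Y=Y_1\oplus Y_2$ and $C=C_1\oplus C_2$. Then $Y_2\oplus C_2\cong I$ and $Y_1\oplus C_1\cong Y'$. So $Y_2$ is injective and $Y_1\in\Sub(R)$.
\end{proof}

\begin{corollary}\label{restriction}
Every equivalence $\Psi:\cf(R)\ra\cf(S)$ restricts, through Lemma \ref{injectives}, to an equivalence $\ol{\Sub}(R)\ra\ol{\Sub}(S)$. If $\Psi'$ is a second such equivalence, every natural transformation between the restrictions extends uniquely to a natural transformation $\Psi\ra\Psi'$.
\end{corollary}
\begin{proof}
The first assertion follows from Proposition \ref{syzygies}. For each module $M$ choose an exact sequence $0\ra\Omega M\ra P\ra M\ra 0$ with $P$ projective. By \eqref{long}, the sequence
\[0\ra H_M\ra E_{\Omega M}\ra E_P\]
is exact. A natural transformation $\eta$ between the restrictions therefore induces a unique map $\Psi H_M\ra\Psi'H_M$. These maps are compatible with every morphism $H_M\ra E_Y$ with $Y\in\Sub(R)$, because such a morphism extends to $E_{\Omega M}$. Hence they are compatible with every morphism $H_M\ra H_{M'}\subseteq E_{\Omega M'}$. By projective presentations they extend uniquely to $\cf(R)$. The extension agrees with $\eta$ on $E_Y$, since $E_Y$ is a quotient of some $H_M$.
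\end{proof}

The category $\Sub(R)$ itself determines the ring.

\begin{lemma}\label{sub}
Every equivalence $G:\Sub(R)\ra\Sub(S)$ is isomorphic to the restriction of a Morita equivalence.
\end{lemma}
\begin{proof}
Kernels in $\Sub(R)$ are kernels of modules, and a surjection is the cokernel of its kernel. Conversely, let $p:X\ra Y$ be a cokernel in $\Sub(R)$, and write $p=jp'$, where $j$ is the inclusion of $\im(p)\in\Sub(R)$. The universal property gives $h$ with $p'=hp$, and then $jh=1$. So $p$ is surjective.

It follows that $G$ and its quasi-inverse preserve surjections and short exact sequences. They therefore preserve projective modules. The resulting equivalence between the categories of projective modules extends, by projective presentations, to a Morita equivalence. This agrees with $G$ on $\Sub(R)$ because $G$ preserves projective presentations.
\end{proof}

\begin{remark}
Suppose that $\Hom_R(I,R)=0$ for every injective module $I$. For $0\neq Y\in\Sub(R)$, the map $I\ra I/Y$ used above is a monomorphism and an epimorphism of $R\ul{\Mod}$, but not an isomorphism \cite[Propositions 4--6]{NS}. In this case $\ol{\Sub}(R)=\Sub(R)$, so the results of this section already determine $R$ among rings with the same property.
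\end{remark}

\section{When a ring is $\Sigma$-reduced}\label{reduced}

We shall twice use the following combinatorial fact.
\begin{enumerate}
\item[(F)] Let $\kappa$ be a regular uncountable cardinal and let $(A_j)_{j\in N}$ be a family of finite sets with $|N|=\kappa$. There is $J\subseteq N$ with $|J|=\kappa$ such that $l\notin A_j$ for all distinct $j,l\in J$.
\end{enumerate}
Indeed, by the $\Delta$-system lemma \cite[Chapter II, \S1]{K} there are $\kappa$ indices $j$ for which the sets $A_j\cup\{j\}$ all have the same pairwise intersection. It suffices to discard the indices lying in that finite intersection.

\begin{proposition}\label{few}
For a ring $R$ the following assertions are equivalent:
\begin{enumerate}[1)]
\item $R$ is $\Sigma$-reduced.
\item There is a cardinal $\kappa$ such that every homomorphism $I\ra\bigoplus_jY_j$, with $I$ injective and all $Y_j\in\Sub(R)$, has fewer than $\kappa$ nonzero components.
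\end{enumerate}
\end{proposition}
\begin{proof}
$2)\Rightarrow 1)$ Right multiplication by $r\neq 0$ on $R^{(\kappa)}$ has $\kappa$ nonzero components, so it cannot factor through an injective.

$1)\Rightarrow 2)$ Choose an infinite cardinal $\mu\geq|R|$ so large that for no $r\neq0$ does right multiplication by $r$ on $R^{(\mu)}$ factor through an injective. The same then holds for all larger free modules. Put $\kappa=\mu^+$ and suppose that 2) fails.

Each $Y_j$ embeds in a free module, so we obtain a map $f=(f_j):I\ra R^{(\kappa)}$ with $I$ injective and all $f_j\neq0$. Choose $x_j\in I$ with $f_j(x_j)\neq 0$ and apply (F) to the supports of the elements $f(x_j)$. We get a set $J$ of cardinality $\kappa$ with $f_l(x_j)=0$ for distinct $j,l\in J$. Since $|R|<\kappa$, we may assume that $f_j(x_j)=r$ is independent of $j\in J$. The composition $R^{(J)}\ra I\ra R^{(J)}$ given by the $x_j$ and the $f_j$ is right multiplication by $r\neq 0$, a contradiction.
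\end{proof}

For semiprime rings the condition takes a very simple form. The proof adapts the classical arguments on annihilators from the theories of Goldie rings and of $\Sigma$-injective modules.

\begin{theorem}\label{semiprime}
For a semiprime ring $R$ the following assertions are equivalent:
\begin{enumerate}[1)]
\item $R$ is $\Sigma$-reduced.
\item No ring direct factor of $R$ is simple artinian.
\end{enumerate}
\end{theorem}
\begin{proof}
$1)\Rightarrow 2)$ The identity element of a simple artinian factor lies in $\sigma(R)$.

$2)\Rightarrow 1)$ Suppose that $0\neq r\in\sigma(R)$ and put $K=RrR$. Factor right multiplication by $r$ as $R^{(\N)}\stackrel{g}{\ra}I\stackrel{f}{\ra}R^{(\N)}$, with $I$ injective. We write $\ell(x)$ for the left annihilator of $x$.

We first show that the $\ell(x)$ with $x\in K$ satisfy the ascending chain condition. Suppose that $\ell(x_0)\subsetneq\ell(x_1)\subsetneq\cdots$ has union $L$, and choose $a_n\in L$ with $a_nx_n\neq0$. Since $R$ is semiprime and $a_nx_n\in RrR$, there is $y_n\in R$ with $a_nx_ny_nr\neq0$. The formula $\varphi(a)=(ax_ny_n)_n$ defines a homomorphism $L\ra R^{(\N)}$. By injectivity there is $z\in I$ with $g\varphi(a)=az$ for all $a\in L$. Then $(ax_ny_nr)_n=af(z)$ for all $a\in L$. Taking $a=a_n$, with $n$ outside the support of $f(z)$, gives a contradiction.

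Next, $K$ is a nonsingular module. Otherwise choose $x$ with $\ell(x)$ maximal among the nonzero elements of $K$ whose left annihilator is essential. Choose $y$ with $xyx\neq0$. Maximality gives $\ell(xyx)=\ell(x)$, that is, $Rx\cap\ell(yx)=0$. This is impossible, since $yx$ belongs to the singular submodule of $K$ and so $\ell(yx)$ is essential.

Choose $y$ with $ryr\neq0$. A component of $f$, followed by right multiplication by $yr$, is a nonzero map $I\ra K$. As $K$ is nonsingular, the kernel has no proper essential extension in $I$, so it is a direct summand. Thus $K$ contains a nonzero injective left ideal, and hence a nonzero idempotent.

Take a nonzero idempotent $e\in K$ with $\ell(e)$ maximal. Then $e$ is primitive. Since $e\in\sigma(R)$, the module $(Re)^{(J)}$ is injective for every set $J$. In particular $Re$ is indecomposable injective, so it is uniform. It is also nonsingular, so each of its nonzero endomorphisms is a monomorphism, and therefore invertible. Hence $eRe$ is a division ring. If $0\neq x\in Re$, then $xRx\neq 0$, so $eRx$ is a nonzero left ideal of $eRe$ and $e\in Rx$. Thus $Re$ is simple.

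The ideal $ReR$ is now a direct sum of copies of $Re$. It is injective, so $ReR=Rc$ for an idempotent $c$. Then $cR(1-c)=0$, and semiprimeness gives $(1-c)Rc=0$. So $c$ is central and $Rc$ is a simple artinian factor, contrary to 2).
\end{proof}

\section{Stable equivalences when the rings are $\Sigma$-reduced}\label{main section}

From now on $R$ and $S$ are $\Sigma$-reduced. We fix a regular uncountable cardinal $\kappa$ for which assertion 2) of Proposition \ref{few} holds over both rings. ``Almost all $j$'' will mean all but fewer than $\kappa$ of the indices $j\in\kappa$.

Put $\Lambda=\End_{\Z}(\Z^{(\kappa)})$, a ring of cardinality $2^\kappa$. For a module $Y$ put
\[DY=Y^{(\kappa)}=\Z^{(\kappa)}\otimes_{\Z}Y,\]
with inclusions $\iota_j$ and projections $\pi_j$. The ring $\Lambda$ acts on $DY$. For $A\subseteq\kappa$, let $p_A\in\Lambda$ be the projection onto the coordinates in $A$. We denote by $\ol{\Sub}(R)^\Lambda$ the category of objects $X$ of $\ol{\Sub}(R)$ equipped with a ring homomorphism $\Lambda\ra\ol{\End}_R(X)$. Its morphisms are the \emph{equivariant} ones, those which commute with $\Lambda$ in $\ol{\Sub}(R)$.

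The following lemma is an algebraic relative of the theorem of Johnson and Parrott \cite{JP} on operators commuting modulo compact operators.

\begin{lemma}\label{diagonal}
The functor $D:\Sub(R)\ra\ol{\Sub}(R)^\Lambda$ is fully faithful.
\end{lemma}
\begin{proof}
If a map $h$ with codomain $DZ$ factors through an injective, then $\pi_jh=0$ for almost all $j$. In particular $D$ is faithful. Let $f:DY\ra DZ$ be a module map representing an equivariant morphism, and put $f_{jl}=\pi_jf\iota_l$. For each $\gamma\in\Lambda$ we have
\begin{equation}\label{almost}
\pi_j\gamma f=\pi_jf\gamma\quad\text{for almost all }j.
\end{equation}

Suppose that for $\kappa$ indices $j$ there is $l(j)\neq j$ with $f_{j,l(j)}\neq0$. By (F) there is a set $J$ of $\kappa$ such indices with $l(j)\notin J$ for all $j\in J$. For these $j$ we have $\pi_jp_Jf\iota_{l(j)}\neq0$ and $\pi_jfp_J\iota_{l(j)}=0$, contrary to \eqref{almost}. Therefore $\pi_jf=f_{jj}\pi_j$ for almost all $j$.

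There is a map $g:Y\ra Z$ with $f_{jj}=g$ for almost all $j$. For otherwise we could choose recursively $\kappa$ disjoint pairs $\{j,j'\}$ with $f_{jj}\neq f_{j'j'}$. The permutation $\gamma$ which transposes all these pairs would satisfy $\pi_j\gamma f\iota_{j'}=f_{j'j'}$ and $\pi_jf\gamma\iota_{j'}=f_{jj}$, again contrary to \eqref{almost}.

The equivariant morphism $h=f-Dg$ thus satisfies $h=p_Ah$ for some $A$ with $|A|<\kappa$. Choose a permutation $\gamma$ with $\gamma(A)\cap A=\emptyset$. In $\ol{\Sub}(R)$ we have
\[h\gamma=p_Ah\gamma=p_A\gamma h=p_A\gamma p_Ah=0.\]
Since $\gamma$ is invertible, $f=Dg$ in that category.
\end{proof}

In general $DY$ is not a coproduct in $\ol{\Sub}(R)$, because a direct sum of injective modules need not be injective. So there is no formal reason for an equivalence to preserve objects of this form. The next result shows that it does.

\begin{proposition}\label{diagonal preserved}
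Let $\Theta:\ol{\Sub}(R)\ra\ol{\Sub}(S)$ be an equivalence. For every $Y\in\Sub(R)$ there is $Z\in\Sub(S)$ such that $\Theta DY\cong DZ$ in $\ol{\Sub}(S)^\Lambda$.
\end{proposition}
\begin{proof}
\emph{Step 1: a quotient in which $DX$ is a coproduct.} Let $\Theta'$ be a quasi-inverse of $\Theta$. Modules of bounded cardinality form a set up to isomorphism. So we can choose a strictly increasing sequence of cardinals $\rho_\xi>|R|+|S|+\kappa$, for $\xi<(2^\kappa)^+$, such that $\Theta$ and $\Theta'$ take modules of cardinality at most $\rho_\xi$ to objects isomorphic to modules of cardinality at most $\rho_{\xi+1}$. Let $\rho$ be its supremum, which has cofinality $(2^\kappa)^+$.

Call a morphism of $\ol{\Sub}(R)$ or $\ol{\Sub}(S)$ \emph{small} if it factors, in that category, through a module of cardinality less than $\rho$. Small morphisms form ideals, which are preserved by $\Theta$ and $\Theta'$. So $\Theta$ induces an equivalence $\cc(R)\ra\cc(S)$ between the quotients by these ideals.

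A module map represents a small morphism if and only if its image has cardinality less than $\rho$. Indeed, $\Sub(R)$ is closed under submodules, and the image of an injective module in a free module has cardinality at most $\kappa+|R|$. A sum of $\kappa$ submodules of cardinality less than $\rho$ again has cardinality less than $\rho$. It follows that $DX$, with the maps $\iota_j$, is a coproduct in $\cc(R)$ for every $X$. The same holds over $S$.

\emph{Step 2: an isomorphism up to small errors.} Choose a cardinal $\lambda>2^{\rho+|Y|}$, and put $X=Y^{(\lambda)}$ and $Q=\Theta X$. By Step 1 the maps $\Theta(\iota_j)$ define an isomorphism $DQ\ra\Theta DX$ in $\cc(S)$. It commutes with $\Lambda$, since each $\gamma\iota_l$ is a finite integral combination of the $\iota_j$. Represent it and its inverse by morphisms
\[w:DQ\ra\Theta DX,\qquad v:\Theta DX\ra DQ\]
of $\ol{\Sub}(S)$. Then the following morphisms, for $\gamma\in\Lambda$, are small:
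\[1-wv,\qquad \gamma w-w\gamma,\qquad \gamma v-v\gamma.\]
Those of the first two kinds have codomain $\Theta DX$, and those of the third have domain $\Theta DX$. Since $\Theta$ is an equivalence and $\Theta'$ preserves small morphisms, there are families of at most $2^\kappa$ maps
\[m_s:U_s\ra DX,\qquad n_t:DX\ra V_t\]
in $\Sub(R)$, with $|U_s|,|V_t|<\rho$, having the following property. Each morphism of the first two kinds factors through some $\Theta(m_s)$, and each morphism of the third kind factors through some $\Theta(n_t)$.

\emph{Step 3: a copy of $DY$ which avoids the errors.} For $\alpha<\lambda$ let $i_\alpha:Y\ra X$ and $q_\alpha:X\ra Y$ be the inclusion and the projection. The union of the images of the $m_s$ has cardinality at most $\rho$. So all but at most $\rho$ indices $\alpha$ satisfy $D(q_\alpha)m_s=0$ for every $s$. Moreover, the family $(n_tD(i_\alpha))_t$ lies in the set $\prod_t\Hom_R(DY,V_t)$, whose cardinality is at most $2^{\rho+|Y|}<\lambda$. Hence there are $\alpha\neq\beta$ with
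\[D(q_\alpha)\,m_s=0\quad\text{for all }s,\qquad n_t\,D(i_\alpha-i_\beta)=0\quad\text{for all }t.\]
Put $a=\Theta D(i_\alpha-i_\beta)$ and $b=\Theta D(q_\alpha)$. These morphisms are equivariant, and in $\ol{\Sub}(S)$ we have
\[ba=1,\qquad b(1-wv)=0,\qquad b(\gamma w-w\gamma)=0,\qquad(\gamma v-v\gamma)a=0.\]
Therefore $va:\Theta DY\ra DQ$ and $bw:DQ\ra\Theta DY$ are equivariant, and $(bw)(va)=1$.

By Lemma \ref{diagonal}, applied to $S$, the idempotent $(va)(bw)$ equals $De$ for an idempotent $e\in\End_S(Q)$. Both $\Theta DY$ and $D(\im(e))$ split this idempotent in $\ol{\Sub}(S)^\Lambda$, so they are isomorphic.
\end{proof}

\begin{corollary}\label{lift}
Every equivalence $\Theta:\ol{\Sub}(R)\ra\ol{\Sub}(S)$ is isomorphic to one induced by a Morita equivalence.
\end{corollary}
\begin{proof}
For each $Y\in\Sub(R)$ choose a module $GY\in\Sub(S)$ and an equivariant isomorphism $\theta_Y:\Theta DY\ra DGY$. By Lemma \ref{diagonal} there is a unique way of making $G$ a functor $\Sub(R)\ra\Sub(S)$ so that $\theta$ is natural, and this functor is fully faithful. Proposition \ref{diagonal preserved}, applied to a quasi-inverse of $\Theta$, shows that $G$ is essentially surjective. So $G$ comes from a Morita equivalence, by Lemma \ref{sub}.

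Finally, $\theta_Y$ commutes with the idempotent $p_{\{0\}}=\iota_0\pi_0$. Hence $\pi_0\theta_Y\Theta(\iota_0):\Theta Y\ra GY$ is a natural isomorphism in $\ol{\Sub}(S)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $R$ and $S$ be $\Sigma$-reduced rings. The following assertions are equivalent:
\begin{enumerate}[1)]
\item $R$ and $S$ are Morita equivalent.
\item The categories $R\ul{\Mod}$ and $S\ul{\Mod}$ are equivalent.
\item The categories $R\ol{\Mod}$ and $S\ol{\Mod}$ are equivalent.
\end{enumerate}
Moreover, every equivalence as in 2) or 3) is isomorphic to one induced by a Morita equivalence. If $G$ and $G'$ are Morita equivalences, every natural transformation between the functors which they induce in 2), or in 3), comes from a unique natural transformation $G\ra G'$.
\end{theorem}
\begin{proof}
Clearly 1) implies 2) and 3). An equivalence as in 2) extends to an equivalence $\cf(R)\ra\cf(S)$, by means of projective presentations. An equivalence as in 3) does so by Lemma \ref{injectives}, by means of injective copresentations. In both cases natural transformations extend uniquely.

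A Morita equivalence $G$ is exact and preserves projectives and injectives. By \eqref{long}, its two extensions can therefore be identified, naturally in $G$, with a single functor $\widehat G$ satisfying $\widehat GH_X\cong H_{GX}$ and $\widehat GE_X\cong E_{GX}$. It suffices to prove that every equivalence $\Psi:\cf(R)\ra\cf(S)$ is isomorphic to some $\widehat G$, and that natural transformations $\widehat G\ra\widehat{G'}$ lift uniquely.

By Corollaries \ref{restriction} and \ref{lift}, there is a Morita equivalence $G$ such that $\Psi$ and $\widehat G$ have isomorphic restrictions to $\ol{\Sub}(R)$. The second part of Corollary \ref{restriction} gives $\Psi\cong\widehat G$.

By the same corollary, a natural transformation $\widehat G\ra\widehat{G'}$ amounts to a natural family of morphisms $\eta_Y:GY\ra G'Y$ in $\ol{\Sub}(S)$, for $Y\in\Sub(R)$. Since $G$ and $G'$ preserve direct sums, $\eta_{DY}$ is a morphism $DGY\ra DG'Y$, and it is equivariant by naturality. Lemma \ref{diagonal} gives a unique module map $\tau_Y:GY\ra G'Y$ with $\eta_{DY}=D\tau_Y$. The $\tau_Y$ are natural because $D$ is faithful, and $\eta_Y=\pi_0\eta_{DY}\iota_0$ is the class of $\tau_Y$. By projective presentations $\tau$ extends uniquely to all modules. Any other lifting $\tau'$ satisfies $D\tau'_Y=\tau'_{DY}=\eta_{DY}$ in $\ol{\Sub}(S)$, so $\tau'=\tau$.
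\end{proof}

\begin{corollary}\label{prime}
Two semiprime rings without simple artinian direct factors have equivalent stable categories if and only if they are Morita equivalent. Two prime rings have equivalent stable categories if and only if they are Morita equivalent or are both simple artinian.
\end{corollary}
\begin{proof}
Combine Theorems \ref{semiprime} and \ref{main}. For the second assertion, note that a prime ring is indecomposable, and that $R\ul{\Mod}=0$ exactly when $R$ is semisimple.
\end{proof}

\begin{corollary}\label{pic}
Let $R$ be $\Sigma$-reduced. The group of isomorphism classes of self-equivalences of $R\ul{\Mod}$ is the Picard group of invertible $R$-bimodules. The endomorphism ring of the identity functor of $R\ul{\Mod}$ is the centre of $R$.
\end{corollary}
\begin{proof}
Both statements hold for $R\Mod$, and Theorem \ref{main} transfers them.
\end{proof}

\begin{remark}
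It also follows that an equivalence between the stable categories of $\Sigma$-reduced rings commutes with the loop functors and preserves left triangles, although neither property was assumed.
\end{remark}

\section{Some examples}\label{examples}

Theorem \ref{semiprime} covers all domains which are not division rings, all simple rings which are not artinian, and all reduced commutative rings with no field as a direct factor. By Corollary \ref{pic}, a reduced affine scheme without isolated points is recovered from its stable category. The first two examples include many rings which are not semiprime.

\begin{example}
A commutative noetherian ring $R$ with zero socle is $\Sigma$-reduced. Indeed, every maximal ideal $\mathfrak m$ contains a non-zero-divisor, which acts surjectively on each injective module. So the image $L$ of an injective module in $R$ satisfies $L=\mathfrak mL$ for all $\mathfrak m$, and $L=0$ by Nakayama's lemma. Two such rings with equivalent stable categories are therefore isomorphic.
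\end{example}

\begin{example}
Let $T$ be a $\Sigma$-reduced subring of $R$, and suppose that $R$ is projective as a left $T$-module and flat as a right $T$-module. Restriction of scalars preserves injectives and takes $\Sub(R)$ to $\Sub(T)$. So $R$ is $\Sigma$-reduced, by Proposition \ref{few}. For a field $k$, the choices $T=\Z$, $k[x,x^{-1}]$ and $k[x]$ show that the following rings are $\Sigma$-reduced: the integral group ring of any group, the group algebra over $k$ of any group with an element of infinite order, and $A[x]$ for any $k$-algebra $A$.
\end{example}

In the next example the results of Section \ref{monos} alone would not be enough.

\begin{example}
The endomorphism ring of an infinite dimensional vector space is prime, not artinian, and self-injective on one side. Let $R$ be this ring or its opposite, chosen to be left self-injective. All finitely generated projective modules are zero both in $R\ul{\Mod}$ and in $R\ol{\Mod}$. Nevertheless each of these categories determines $R$ among prime rings, up to Morita equivalence.
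\end{example}

Our last two examples show that neither the hypothesis on the rings nor the use of infinitely generated modules can be omitted from Theorem \ref{main}.

\begin{example}
Let $k$ be a field. The rings $R$ and $R\times k$ have equivalent stable categories, so it is not enough for one of the two rings to be $\Sigma$-reduced. For indecomposable examples, take $k[x]/(x^2)$ and the ring of upper triangular $2\times2$ matrices over $k$. Over each of them, every module is the direct sum of a projective module and copies of one non-projective simple module with endomorphism ring $k$. Both stable categories are thus equivalent to $k\Mod$, but the rings are not Morita equivalent.
\end{example}

\begin{example}
Let $k$ be algebraically closed, $R=k[x]$ and $S=k[x,x^{-1}]$. For each of these rings, the stable category of finitely generated modules is equivalent to the category of modules of finite length. This is a direct sum of copies of the category of finite length $k[[t]]$-modules, one for each maximal ideal. Both rings have $|k|$ maximal ideals, so these two stable categories are equivalent. On the other hand, $R$ and $S$ are not isomorphic, since the units of $S$ generate it as a ring while those of $R$ do not. By Corollary \ref{pic}, the categories $R\ul{\Mod}$ and $S\ul{\Mod}$ are not equivalent.
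\end{example}

\end{document}
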